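# Sharp weak convergence rates for Wong–Zakai approximations of Lévy-driven Marcus SDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kosenkova, Kulik and Pavlyukevich proved that the Wong–Zakai scheme for $dX=a\,dt+b\circ dW+c\diamond dZ$ has weak order one for $C^4_b$ test functions, provided $|z|^3e^{8\|Dc\||z|}$ is integrable at infinity against the Lévy measure. We prove order one for $C^{1,1}_b$ test functions and less regular coefficients. If $\|Dc\|\le\Lambda$ with $\Lambda>0$, we require only integrability of $e^{2\Lambda|z|}$. The smoothness of the test function, the constant $2$, and the dependence on the initial point are all optimal. For scalar noise, the moment condition is necessary and sufficient for order one over this class of coefficients. We also bound the error for an arbitrary Lévy measure. For $\alpha$-stable noise the worst-case rate is exactly $(\log 1/h)^{-\alpha}$.

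## 1. Introduction and results

### 1.1 Setting

Let $W$ be an $m$-dimensional Brownian motion, and let
$$Z_t=\int_0^t\!\!\int_{|z|\le1}z\,\tilde N(ds,dz)+\int_0^t\!\!\int_{|z|>1}z\,N(ds,dz)=:\tilde Z_t+\sum_{i\le N_t}J_i$$
be an independent $m$-dimensional Lévy process with Lévy measure $\nu$. We call the $J_i$ the *large jumps*.

Let $a:\mathbb R^d\to\mathbb R^d$ and $b,c:\mathbb R^d\to\mathbb R^{d\times m}$. For $\ell=(\tau,w,z)\in\mathbb R^{1+2m}$ put
$$V_\ell(x)=a(x)\tau+b(x)w+c(x)z,$$
and let $\Phi_\ell$ be the time-one flow of $V_\ell$. We identify $z\in\mathbb R^m$ with $(0,0,z)$ and write
$$c_z=c(\cdot)z,\qquad \|Dc\|=\sup_{x,\,|z|\le1}|Dc_z(x)|,\qquad \langle x\rangle=(1+|x|^2)^{1/2}.$$

Consider the Marcus equation
$$dX=a(X)\,dt+b(X)\circ dW+c(X)\diamond dZ,\qquad X_0=x .$$
Between large jumps its solution follows the Itô equation (2.5) below. At a large jump $J$ it moves from $X_{t-}$ to $\Phi_JX_{t-}$.

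The Wong–Zakai scheme replaces $W$ and $Z$ by their polygonal interpolations with step $h$. Thus
$$\bar X_0=x,\qquad \bar X_{(k+1)h}=\Phi_{(h,\Delta_kW,\Delta_kZ)}\bar X_{kh},$$
where $\Delta_k$ denotes the increment over $(kh,(k+1)h]$. We study the weak error
$$\mathcal E_{n,h}(f,x)=\mathbf E f(\bar X_{nh})-\mathbf E f(X_{nh}),\qquad nh\le T.$$

**Assumption (A).** The function $a$ is $C^2$ with bounded derivatives of orders $1,2$. Each $g\in\{b,c\}$ is $C^3$ with bounded derivatives of orders $1,2,3$, and $|g||D^2g|$ and $|g||D^3g|$ are bounded.

The coefficients may grow linearly and may be degenerate.

For $0<\gamma\le1$, let $\mathcal C^\gamma$ be the space of bounded $\gamma$-Hölder functions. For $1<\gamma\le2$, let it be the space of bounded functions with bounded $(\gamma-1)$-Hölder gradient. The usual norm is denoted by $\|f\|_\gamma$. In particular $\mathcal C^2=C_b^{1,1}\supset C_b^2$.

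### 1.2 Previous results

Kosenkova, Kulik and Pavlyukevich [1, Theorem 2.4] assume the analogue of (A) with four derivatives of $a,b,c$, together with
$$\int_{|z|>1}|z|^3e^{8\|Dc\||z|}\,\nu(dz)<\infty .$$
For $f\in C_b^4$ they obtain $|\mathcal E_{n,h}(f,x)|\le C(1+|x|^4)nh^2$. The factor $1+|x|^4$ is omitted from the statement in the arXiv version, but it comes out of the proof, and the theorem is quoted with it in [2]. To my knowledge this is the best first-order result for this scheme.

The authors of [1] also observe that the moment condition can be relaxed in one scalar linear example. They remark that they could not find tractable conditions of that kind in general.

Pavlyukevich and Thipyarat [2] prove strong order $1/2$ for $C^3$ coefficients, which gives weak order $1/2$ for Lipschitz $f$. For bounded coefficients, the sufficient conditions in the arXiv version of [2] require an exponential moment of order greater than $10\|Dc\|$.

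### 1.3 New results

Fix a measurable function $\kappa:\mathbb R^m\to[0,\infty)$ satisfying the one-sided bound
$$v\cdot Dc_z(x)v\le\kappa(z)|v|^2\qquad(x,v\in\mathbb R^d),$$
and define
$$M(z)=e^{2\kappa(z)}\Big(1+\frac{|c(0)z|}{1+\kappa(z)}\Big)^2\Big(1+\frac{\|D^2c_z\|_\infty}{1+\kappa(z)}\Big)\ \ge1 .$$
If $\Lambda>0$ and $\|Dc\|\le\Lambda$, we may take $\kappa(z)=\Lambda|z|$. Then
$$M(z)\le Ce^{2\Lambda|z|}.\tag{1.1}$$
If $\|Dc\|=0$, we may take $\kappa=0$, and then $M(z)\le C(1+|z|)^2$. So the hypotheses of [1] always imply those of the next theorem.

**Theorem 1 (order one).** Assume (A) and $\int_{|z|>1}M\,d\nu<\infty$. For every $T$ there is $C$ such that
$$|\mathcal E_{n,h}(f,x)|\le C\|f\|_2\,(1+|x|^2)\,nh^2$$
for all $f\in\mathcal C^2$, $x\in\mathbb R^d$ and $nh\le T$.

The weight $M$ gives a multivariate condition of the kind sought in [1]. Here are three special cases.

- If $c_z(x)=B_zx$ is linear, one can take $M(z)=\exp\big(\max\{0,\lambda_{\max}(B_z+B_z^{\top})\}\big)$. For skew-symmetric $B_z$, order one holds for every Lévy measure.
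- If $d=m=1$ and $c(x)=\Lambda x$ with $\Lambda>0$, only $\int_{z>1} e^{2\Lambda z}\nu(dz)<\infty$ is needed. This contains the example in [1].
- If $\kappa(z)=0$ for $\nu$-almost every $|z|>1$, a third moment suffices, even for nonlinear $c$.

**Theorem 2 (arbitrary Lévy measure).** Assume only (A), and let $0<\gamma\le2$. For every $T$ there are $C,K\ge1$ such that, for $f\in\mathcal C^\gamma$, $x\in\mathbb R^d$ and $nh\le T$,
$$|\mathcal E_{n,h}(f,x)|\le C\|f\|_\gamma\,\mathbf E\Big[\min\Big\{1,\ h\langle x\rangle^2\prod_{i\le N_T}\big(KM(J_i)\big)\Big\}^{\gamma/2}\Big].\tag{1.2}$$
In particular:

(i) If $\int_{|z|>1}M^{\gamma/2}d\nu<\infty$, then $|\mathcal E_{n,h}(f,x)|\le C\|f\|_\gamma\langle x\rangle^\gamma h^{\gamma/2}$.

(ii) If $\nu(|z|>r)=O(r^{-\alpha})$ as $r\to\infty$ for some $\alpha>0$, then $\sup_{nh\le T}|\mathcal E_{n,h}(f,x)|=O((\log 1/h)^{-\alpha})$ as $h\to0$.

For example, bounded Lipschitz functions have order $1/2$ under an exponential moment of order $\Lambda$, with $\Lambda$ as in (1.1).

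For the lower bounds take $T=1$ and $h=1/n$, and write $\mathcal E_h=\mathcal E_{n,1/n}$.

**Theorem 3 (lower bounds).** All coefficients below are $C^\infty$ and satisfy the coefficient hypotheses of [1].

(a) Let $\Lambda>0$, and let $v\in\mathbb R^m$ be a unit vector. Let $\nu$ be any Lévy measure with $\nu(v\cdot z>r)>0$ for all $r>0$. There are coefficients with $d=3$ and $\|Dc\|=\Lambda$, a function $f\in C_b^\infty$, and $c_0>0$ such that, for all small $h$,
$$\mathcal E_h(f,0)\ge c_0\int_{v\cdot z>1}\min\{1,he^{2\Lambda v\cdot z}\}\,\nu(dz).\tag{1.3}$$

(b) If $m=1$ and $\nu\neq0$ is carried by $(1,\infty)$, then (1.3) holds with $v=1$ for an example with $d=2$, $\|Dc\|=\Lambda$ and $a,b,c,f\in C_b^\infty$.

(c) There is an equation in $\mathbb R^3$ with linear coefficients and bounded jumps of $Z$ that has the following property. For each $\gamma\in(0,2]$ there is $c_\gamma>0$ such that $f_\gamma(x)=|\sin x_3|^\gamma\in\mathcal C^\gamma$ satisfies
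$$\mathcal E_h(f_\gamma,(r,0,0))\ge c_\gamma\min\{1,hr^2\}^{\gamma/2}\qquad\text{for all } r,h.$$

Part (c) shows that the order $\gamma/2$ and the weight $\langle x\rangle^\gamma$ are optimal. In particular, order one fails on $\mathcal C^\gamma$ for every $\gamma<2$. Since $f_2\in C_b^\infty$, the factor $1+|x|^2$ is needed even for smooth test functions.

**Corollary 4.** Let $m=1$, let $\Lambda>0$, and let $\nu$ be any Lévy measure. The following are equivalent.

1. $\int_{|z|>1}e^{2\Lambda|z|}\nu(dz)<\infty$.
2. $\mathcal E_h(f,x)=O(h)$ for all $d$, all coefficients satisfying (A) with $\|Dc\|\le\Lambda$, all $f\in\mathcal C^2$, and all $x$.
3. Statement 2 holds for $C^\infty$ coefficients and $f\in C_b^\infty$.

For $m>1$ we still have $1\Rightarrow2\Rightarrow3$, and 3 implies $\int_{|z|>1}e^{2\Lambda'|z|}\nu(dz)<\infty$ for all $\Lambda'<\Lambda$. For every nonzero $\alpha$-stable Lévy measure, the rate in Theorem 2(ii) is attained with smooth coefficients and $f\in C_b^\infty$.

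These are worst-case statements, and particular equations can converge faster. I do not claim that the coefficient regularity in (A) is optimal.

### 1.4 Method and credit

The main step is a local error bound of order $h^2$ that uses only two derivatives of the test function. We compare one step of length $2h$ with two steps of length $h$, averaged over the two orders of the increments.

Swapping increments is the antithetic idea of Giles and Szpruch [3], who used it for the truncated Milstein scheme with Brownian noise and $C^2$ payoffs. With jumps, all moments of order at least two of an increment have size $h$, so higher-order Taylor remainders gain nothing. We instead arrange for the remainder to be a product of two independent squares.

The telescoping argument is classical (see [5]), and the separation of large jumps follows [1]. The examples in Theorem 3(a,b) amplify a small discretisation error. In this they resemble the examples of Hairer, Hutzenthaler and Jentzen [6] for Brownian equations that are not globally Lipschitz.

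## 2. Preliminary estimates

Assume (A) in Sections 2–4. Constants $C$ depend only on $a,b,c,\nu,T$ and, where relevant, $\gamma$. Put
$$R=\langle x\rangle,\qquad [u]=\|\nabla u\|_\infty+\operatorname{Lip}(\nabla u).$$

Our deterministic estimates involve vectors $\ell,\xi,\eta,\theta,\rho$. We write $A\lesssim B$, or $A=\mathcal O(B)$, if $|A|\le Ce^{C\sigma}B$, where $\sigma$ is the sum of the norms of those of these vectors that occur. The hidden factor never depends on $x$ or on a large jump.

Let $L_t=(t,W_t,\tilde Z_t)$. For $t\le T$ and $q\ge0$,
$$|\mathbf EL_t|=t,\qquad \mathbf Ee^{q|L_t|}\le C_q,\qquad \mathbf E|L_t|^2e^{q|L_t|}\le C_qt.\tag{2.1}$$
Indeed, $|\ell|^2e^{q|\ell|}\le C_q\sum_i(\cosh(q'\ell_i)-1)$ for a suitable $q'$. Since $L$ has bounded jumps, the Lévy–Khintchine formula gives $\mathbf E\cosh(q'L_t^i)-1\le C_qt$.

The map $(\ell,x)\mapsto\Phi_\ell x$ is $C^2$. Put $y_s=\Phi_{s\ell}x$. Let $p,\tilde p$ be its $\ell$-derivatives in directions $v,\tilde v$, and let $r$ be the mixed second derivative. They vanish at $s=0$ and solve
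$$\begin{aligned}p'&=DV_\ell(y)p+V_v(y),\\ r'&=DV_\ell(y)r+D^2V_\ell(y)[p,\tilde p]+DV_v(y)\tilde p+DV_{\tilde v}(y)p.\end{aligned}\tag{2.2}$$
Gronwall's lemma gives
$$\begin{gathered}|\partial_\ell\Phi_\ell x|\lesssim R,\qquad |\partial_\ell^2\Phi_\ell x|\lesssim R^2,\\ |\Phi_\ell x-x-V_\ell(x)|\lesssim R|\ell|^2,\qquad \operatorname{Lip}(\Phi_\ell-\mathrm{id})\lesssim|\ell|.\end{gathered}\tag{2.3}$$

For $|z|\le1$ we also have
$$|(\partial_\ell^2\Phi)_{z+\ell}\,x-(\partial_\ell^2\Phi)_z\,x|\lesssim R^3|\ell|.\tag{2.4}$$
To see this, compare (2.2) at the parameters $z+\ell$ and $z$, with trajectories $y$ and $y^\circ$. The trajectories differ by $\mathcal O(R|\ell|)$, and the first variations differ by $\mathcal O(R^2|\ell|)$. For $k=1,2$,
$$D^kV_{z+\ell}(y)-D^kV_z(y^\circ)=D^kV_\ell(y)+D^kc_z(y)-D^kc_z(y^\circ)=\mathcal O(R|\ell|).$$
Gronwall's lemma, applied to the difference of the two equations for $r$, gives (2.4).

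With the large jumps removed, the Marcus equation is the Itô equation
$$d\tilde X=\tilde a(\tilde X)\,dt+b(\tilde X)\,dW+\int_{|z|\le1}\zeta(\tilde X_-,z)\,\tilde N(dt,dz).\tag{2.5}$$
Here $\zeta(x,z)=\Phi_zx-x$ and, with $b_j$ the columns of $b$,
$$\tilde a=a+\tfrac12\sum_jDb_j\,b_j+\int_{|z|\le1}(\zeta(\cdot,z)-c_z)\,\nu(dz).$$
We have
$$\zeta(x,z)=\int_0^1c_z(\Phi_{sz}x)\,ds,\qquad \zeta(x,z)-c_z(x)=\int_0^1(1-s)(Dc_z\,c_z)(\Phi_{sz}x)\,ds .$$
By (A), the first two derivatives of $Db_j\,b_j$ are bounded, and those of $Dc_z\,c_z$ are bounded by $C|z|^2$. The first two derivatives of $\Phi_z$ are bounded uniformly for $|z|\le1$. Hence
$$|F(0)|+\|DF\|_\infty+\|D^2F\|_\infty\le C\quad\text{for }F\in\{\tilde a,\ b,\ \zeta(\cdot,z)/|z|\},\ 0<|z|\le1.\tag{2.6}$$

The standard theory of Lipschitz equations [4, Section 3] now gives a unique solution $\tilde X^x$ of (2.5). For $t\le T$ it satisfies
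$$\|\tilde X_t^x-\tilde X_t^y\|_{L^4}\le C|x-y|,\qquad \|\tilde X_t^x-x\|_{L^2}\le CR\sqrt t,\qquad|\mathbf E\tilde X_t^x-x|\le CRt.\tag{2.7}$$
Define
$$P_tu(x)=\mathbf Eu(\tilde X_t^x),\qquad \bar P_tu(x)=\mathbf Eu(\Phi_{L_t}x).$$

**Lemma 5.** For $t\le T$ and $[u]<\infty$:

(a) $[P_tu]\le C[u]$.

(b) $|P_tu-u|\le Ct[u]\langle\cdot\rangle^2$.

(c) $\bar P_t\langle\cdot\rangle^k\le e^{Ct}\langle\cdot\rangle^k$ for $k=2,4$.

(d) $|\bar P_tu-P_tu|\le Ct^{3/2}[u]\langle\cdot\rangle^4$.

*Proof.* (a) If $[F]<\infty$, Taylor's formula gives
$$|F(x_+)-2F(x_0)+F(x_-)|\le C[F]\big(|x_+-2x_0+x_-|+|x_+-x_0|^2+|x_--x_0|^2\big).$$
Apply this to the coefficients in (2.6). The Itô isometry, (2.7) and Gronwall's lemma yield
$$\|\tilde X_t^{x+v}-2\tilde X_t^x+\tilde X_t^{x-v}\|_{L^2}\le C|v|^2.$$
Taking $F=u$, we see that the second differences of $P_tu$ are bounded by $C[u]|v|^2$. So all mollifications of $P_tu$ have Hessians bounded by $C[u]$. Since $P_tu$ is also $C[u]$-Lipschitz by (2.7), (a) follows.

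(b) Use Taylor's formula and (2.7).

(c) Put $\Delta=\Phi_{L_t}x-x$. Taylor's formula gives
$$\mathbf E\langle x+\Delta\rangle^k\le R^k+CR^{k-1}|\mathbf E\Delta|+C\,\mathbf E\big[(R+|\Delta|)^{k-2}|\Delta|^2\big].$$
By (2.1) and (2.3), this is at most $(1+Ct)R^k$.

(d) Write $\Psi(\ell)=\Phi_\ell x$. In Itô's formula for $\Psi(L_t)$, the Brownian integrand is $\partial_w\Psi(L_s)$ and the jump integrand is $\Psi(L_{s-}+z)-\Psi(L_{s-})$. The drift is
$$\partial_\tau\Psi(L_s)+\tfrac12\sum_j\partial_{w_j}^2\Psi(L_s)+\int_{|z|\le1}\int_0^1(1-r)\,\partial_z^2\Psi(L_s+rz)[z,z]\,dr\,\nu(dz).$$
At $L_s=0$ these three expressions equal $b(x)$, $\zeta(x,z)$ and $\tilde a(x)$. By (2.1), (2.3) and (2.4), they differ from these values in $L^2$ by at most $CR^3\sqrt s$, with an extra factor $|z|$ for the jump integrand. By (2.6) and (2.7), the same is true of the integrands in (2.5). Hence
$$\|\Psi(L_t)-\tilde X^x_t\|_{L^2}\le CR^3t,\qquad|\mathbf E(\Psi(L_t)-\tilde X^x_t)|\le CR^3t^{3/2}.$$
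Both variables lie within $CR\sqrt t$ of $x$ in $L^2$. Now apply Cauchy–Schwarz to
$$|u(y)-u(y')-\nabla u(x)\cdot(y-y')|\le[u]\,(|y-x|+|y'-x|)\,|y-y'|.\qquad\square$$

## 3. The local error with two derivatives

The goal of this section is to improve Lemma 5(d) to the bound $Ct^2[u]\langle\cdot\rangle^2$. The power of $\langle\cdot\rangle$ matters, because a higher power would cost a higher exponential moment in Section 4. Assumption (A) gives no control of mixed products such as $|b||D^2c|$, so we treat $b$ and $c$ separately.

For $g\in\{b,c\}$ and all $x,y$,
$$|g(x)|\,|Dg(y)-Dg(x)|\le C|y-x|,\tag{3.1}$$
$$|g(x)|\,|Dg(y)-Dg(x)-D^2g(x)(y-x)|\le C|y-x|^2,\tag{3.2}$$
$$|g(x)|\,|g(y)-g(x)-Dg(x)(y-x)|\le C|y-x|^2.\tag{3.3}$$
Indeed, if $\operatorname{Lip}(g)|y-x|\le|g(x)|/2$, then $|g|\ge|g(x)|/2$ on the segment from $x$ to $y$. In this case (3.1) and (3.2) follow from Taylor's formula and the bounds on $|g||D^kg|$. Otherwise $|g(x)|\le C|y-x|$, and they follow from the boundedness of $Dg$ and $D^2g$. Integrating (3.1) gives (3.3).

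**Lemma 6.** Let $g\in\{b,c\}$, let $\theta\in\mathbb R^m$, and let $\rho$ range over a Euclidean space. For $t\in[0,2]$, let $\omega(t)\in[0,1]$ be piecewise constant, and let $B(t)$ be piecewise constant linear maps into $\mathbb R^{1+2m}$ of norm at most $2$. Let $y_t(\theta,\rho)$ solve
$$y'=\omega(t)g(y)\theta+V_{B(t)\rho}(y),\qquad y_0=x.$$
Put $G(\theta,\rho)=g(y_2(\theta,\rho))$ and $\varepsilon=R|\rho|$. Then, uniformly in $\omega$ and $B$:

(i) $|y_2(\theta,\rho)-y_2(\theta,0)|\lesssim\varepsilon$ and $|\partial_\theta y_2(\theta,\rho)|\lesssim|g(x)|+\varepsilon$.

(ii) $|\partial_\rho\partial_\theta G(\theta,0)|\lesssim R$.

(iii) $|\partial_\theta G(\theta,\rho)-\partial_\theta G(\theta,0)-\partial_\rho\partial_\theta G(\theta,0)\rho|\lesssim\varepsilon^2$.

(iv) $(|g(x)|+\varepsilon)\,|G(0,\rho)-G(0,0)-\partial_\rho G(0,0)\rho|\lesssim\varepsilon^2$.

*Proof.* As in (2.3), $y$ is $C^2$ in $(\theta,\rho)$, with first derivatives $\mathcal O(R)$ and second derivatives $\mathcal O(R^2)$. Write $y^\circ=y(\theta,0)$, $\delta=\partial_\rho y(\theta,0)\rho$ and $U=V_{B(t)\rho}$. Then
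$$|y-y^\circ|+|\delta|\lesssim\varepsilon,\qquad|y-y^\circ-\delta|\lesssim\varepsilon^2.\tag{3.4}$$

Fix a unit vector $v\in\mathbb R^m$ and put
$$p=\partial_\theta y\,v,\qquad p^\circ=p(\theta,0),\qquad q=\partial_\rho p(\theta,0)\rho,$$
$$H=Dg(y)p,\qquad H^\circ=Dg(y^\circ)p^\circ,\qquad H^1=D^2g(y^\circ)[\delta,p^\circ]+Dg(y^\circ)q .$$
At $t=2$, the matrices $H,H^\circ,H^1$ are the three terms in (iii), evaluated in the direction $v$. The variational equations, all with zero initial value, are
$$\begin{aligned}p'&=\omega g(y)v+\omega H\theta+DU(y)p,\\ (p^\circ)'&=\omega g(y^\circ)v+\omega H^\circ\theta,\\ q'&=\omega(Dg(y^\circ)\delta)v+\omega H^1\theta+DU(y^\circ)p^\circ.\end{aligned}$$
Since $|\frac d{dt}g(y^\circ)|\le C|\theta||g(y^\circ)|$, all values of $|g(y_t^\circ)|$ are comparable within a factor $e^{C|\theta|}$. The second equation therefore gives
$$|p_t^\circ|\lesssim|g(y_t^\circ)|\lesssim|g(x)|\lesssim R.\tag{3.5}$$

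By (3.1), (3.4), (3.5) and (A),
$$H-H^\circ=Dg(y)(p-p^\circ)+\mathcal O(\varepsilon),\qquad H^1=Dg(y^\circ)q+\mathcal O(\varepsilon).$$
Also $\|DU\|_\infty|p^\circ|\lesssim\varepsilon$. Thus both $\phi=p-p^\circ$ and $\phi=q$ satisfy
$$|\phi'|\le C(|\theta|+|\rho|)|\phi|+\mathcal O(\varepsilon).$$
Gronwall's lemma gives $|p-p^\circ|+|q|\lesssim\varepsilon$, and hence $|H^1|\lesssim\varepsilon$. This proves (i). Taking $|\rho|=1$ proves (ii).

Next put $r=p-p^\circ-q$. Then
$$\begin{aligned}H-H^\circ-H^1={}&Dg(y^\circ)r+\big(Dg(y)-Dg(y^\circ)\big)(p-p^\circ)\\&+\big(Dg(y)-Dg(y^\circ)-D^2g(y^\circ)(y-y^\circ)\big)p^\circ\\&+D^2g(y^\circ)[y-y^\circ-\delta,\,p^\circ].\end{aligned}$$
The last three terms are $\mathcal O(\varepsilon^2)$, by the bound on $p-p^\circ$ together with (3.2), (3.4), (3.5) and (A). Moreover,
$$g(y)-g(y^\circ)-Dg(y^\circ)\delta=\mathcal O(\varepsilon^2),$$
$$|DU(y)p-DU(y^\circ)p^\circ|\lesssim|\rho|(\varepsilon+\varepsilon R)\lesssim\varepsilon^2.$$
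Subtracting the variational equations gives $|r'|\le C|\theta||r|+\mathcal O(\varepsilon^2)$. So $r=\mathcal O(\varepsilon^2)$, and (iii) follows.

For (iv), set $\theta=0$. Then $y^\circ=x$, and
$$y_2-x-\delta_2=\int_0^2(U(y_t)-U(x))\,dt=\mathcal O(|\rho|\varepsilon).$$
The remainder in (iv) equals
$$\big[g(y_2)-g(x)-Dg(x)(y_2-x)\big]+Dg(x)(y_2-x-\delta_2).$$
It is $\mathcal O(\varepsilon)$ because $Dg$ is bounded. By (3.3), its product with $|g(x)|$ is $\mathcal O(\varepsilon^2+R|\rho|\varepsilon)=\mathcal O(\varepsilon^2)$. $\square$

**Proposition 7 (doubling the step).** If $2h\le T$, then
$$|\bar P_h^2u-\bar P_{2h}u|\le Ch^2[u]\langle\cdot\rangle^2.$$

*Proof.* We may assume $[u]\le1$.

*Step 1: symmetrisation.* For all $\xi,\eta\in\mathbb R^{1+2m}$,
$$|\Phi_\eta\Phi_\xi x-\Phi_{\xi+\eta}x|\lesssim R|\xi||\eta|.\tag{3.6}$$
Indeed, $v_s=\Phi_{s\xi}x+\Phi_{s\eta}x-x$ satisfies $v_s'=V_{\xi+\eta}(v_s)+\mathcal O(R|\xi||\eta|)$, because the coefficients are Lipschitz. Hence $|v_1-\Phi_{\xi+\eta}x|\lesssim R|\xi||\eta|$. The last bound in (2.3) gives the same estimate for $|\Phi_\eta\Phi_\xi x-v_1|$.

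Put
$$Y=\Phi_{\xi+\eta}x,\qquad S=\tfrac12(\Phi_\eta\Phi_\xi x+\Phi_\xi\Phi_\eta x)-Y.$$
Under expectations, $\xi=(h,w,z)$ and $\eta$ will be independent copies of $L_h$. Then
$$\bar P_{2h}u(x)=\mathbf Eu(Y),\qquad \bar P_h^2u(x)=\mathbf Eu(\Phi_\eta\Phi_\xi x)=\mathbf Eu(\Phi_\xi\Phi_\eta x).$$
Taylor's formula at $Y$, together with (3.6), (2.1) and independence, gives
$$\big|\bar P_h^2u(x)-\bar P_{2h}u(x)-\mathbf E[\nabla u(Y)\cdot S]\big|\le CR^2h^2.$$

For $g\in\{a,b,c\}$ and arbitrary $\xi,\eta$, define
$$\Gamma_g(\xi,\eta)=\int_0^1\Big[\tfrac12g(\Phi_{s\xi}x)+\tfrac12g(\Phi_{s\xi}\Phi_\eta x)-g(\Phi_{s(\xi+\eta)}x)\Big]ds .$$
Writing each flow in integral form shows that $S$ is the sum of $\Gamma_ah+\Gamma_bw+\Gamma_cz$ and the same expression with $\xi,\eta$ exchanged. Since $Y$ is symmetric in $\xi,\eta$,
$$\mathbf E[\nabla u(Y)\cdot S]=2\,\mathbf E\big[\nabla u(Y)\cdot(\Gamma_ah+\Gamma_bw+\Gamma_cz)\big].\tag{3.7}$$

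We have the two cancellations
$$\Gamma_g(\xi,0)=0,\qquad D\Gamma_g(0,0)[\xi,\eta]=Dg(x)V_\eta(x)\int_0^1(\tfrac12-s)\,ds=0.\tag{3.8}$$

*Step 2: the drift term.* The second derivatives of $\Gamma_a$ are $\mathcal O(R^2)$. By (3.8), $|\Gamma_a|\lesssim R^2(|\xi|^2+|\eta|^2)$. So the contribution of $\Gamma_ah$ to (3.7) is at most $CR^2h^2$.

*Step 3: the noise terms.* Let $(g,\theta)$ be $(b,w)$ or $(c,z)$. Let $\rho$ consist of all the other coordinates of $(\xi,\eta)$, including the two time coordinates. As random variables, $\theta$ and $\rho$ are independent, with
$$\mathbf E\theta=0,\qquad|\mathbf E\rho|\le2h.$$

Regard $Y$ and $\Gamma=\Gamma_g$ as functions of $(\theta,\rho)$. Each of the points $\Phi_{s\xi}x$, $\Phi_{s\xi}\Phi_\eta x$ and $\Phi_{s(\xi+\eta)}x$ has the form $y_2(\theta,\rho)$ of Lemma 6, with $\omega$ and $B$ constant on $[0,1)$ and on $[1,2]$. Hence part (i) of that lemma applies to $Y$, and parts (ii)–(iv) apply to $\Gamma$ by linearity.

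Put $A(\theta)=\partial_\rho\Gamma(\theta,0)$. By (3.8), $\Gamma(\theta,0)=0$ and $A(0)=0$. Part (iv) gives
$$(|g(x)|+\varepsilon)\,|\Gamma(0,\rho)|\lesssim\varepsilon^2.$$
Integrating (ii) and (iii) along the segment from $0$ to $\theta$ gives
$$|A(\theta)\rho|\lesssim|\theta|\varepsilon,\qquad|\Gamma(\theta,\rho)-\Gamma(0,\rho)-A(\theta)\rho|\lesssim|\theta|\varepsilon^2.$$
Finally, (i) gives
$$|Y(\theta,\rho)-Y(0,\rho)|\lesssim|\theta|(|g(x)|+\varepsilon),\qquad|Y(\theta,\rho)-Y(\theta,0)|\lesssim\varepsilon.$$

Since $\nabla u$ is bounded and Lipschitz, these bounds combine to give
$$\begin{aligned}\nabla u(Y(\theta,\rho))\cdot\Gamma(\theta,\rho)\theta={}&\nabla u(Y(0,\rho))\cdot\Gamma(0,\rho)\theta\\&+\nabla u(Y(\theta,0))\cdot(A(\theta)\rho)\theta+\mathcal O(R^2|\theta|^2|\rho|^2).\end{aligned}$$
The first term on the right is linear in $\theta$, so it has mean zero. The second is linear in $\rho$, so its mean is bounded by
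$$C\,|\mathbf E\rho|\,R\,\mathbf E|\theta|^2e^{C|\theta|}\le CRh^2.$$
The remainder has mean at most $CR^2h^2$, by independence and (2.1). $\square$

**Proposition 8 (local error).** For $h\le T$,
$$|\bar P_hu-P_hu|\le Ch^2[u]\langle\cdot\rangle^2.$$

*Proof.* Let $[u]\le1$. Call a pair $(A,B)$ of nonnegative numbers *admissible for $s$* if
$$|(\bar P_s-P_s)P_tu|\le s\big(A\langle\cdot\rangle^2+B\langle\cdot\rangle^4\big)\qquad\text{for all }0\le t\le T-s.$$
By Lemma 5(a,d), the pair $(0,C\sqrt s)$ is admissible for $s$.

For $2s\le T$, apply the identity
$$\bar P_{2s}-P_{2s}=(\bar P_{2s}-\bar P_s^2)+\bar P_s(\bar P_s-P_s)+(\bar P_s-P_s)P_s$$
to $P_tu$. Proposition 7 and Lemma 5(a,c) show that if $(A,B)$ is admissible for $s$, then $(e^{Cs}A+Cs,\ e^{Cs}B)$ is admissible for $2s$.

Start at $s=2^{-j}h$ and double $j$ times. The step sizes used sum to less than $h$. Therefore
$$\big(Ce^{Ch}h,\ Ce^{Ch}(2^{-j}h)^{1/2}\big)$$
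is admissible for $h$. Take $t=0$ and let $j\to\infty$. $\square$

## 4. Large jumps and the upper bounds

For fixed $J\in\mathbb R^m$ put
$$Q_Ju=u\circ\Phi_J,\qquad\bar P_h^Ju(x)=\mathbf Eu(\Phi_{J+L_h}x).$$

**Lemma 9.** For $0\le s\le h\le T$, with $C$ independent of $J$:

(a) $[Q_Ju]\le CM(J)[u]$.

(b) $Q_J\langle\cdot\rangle^2+\bar P_h^J\langle\cdot\rangle^2\le CM(J)\langle\cdot\rangle^2$.

(c) $|\bar P_h^Ju-P_sQ_JP_{h-s}u|\le ChM(J)[u]\langle\cdot\rangle^2$.

*Proof.* Write $\kappa=\kappa(J)$ and $M=M(J)=e^{2\kappa}m_1^2m_2$, where
$$m_1=1+\frac{|c(0)J|}{1+\kappa},\qquad m_2=1+\frac{\|D^2c_J\|_\infty}{1+\kappa}.$$
Let $F=V_{J+\ell}$ and $y_t=\Phi_{t(J+\ell)}x$ for $t\in[0,1]$. We have $v\cdot DF\,v\le(\kappa+C|\ell|)|v|^2$. So every solution of $v'=DF(y_t)v+\phi_t$ satisfies
$$|v_t|\lesssim e^{\kappa t}|v_0|+\int_0^te^{\kappa(t-r)}|\phi_r|\,dr.\tag{4.1}$$
We also use the elementary bound
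$$\int_0^te^{\kappa r}dr\le\frac{2e^{\kappa t}}{1+\kappa}\qquad(t\le1).\tag{4.2}$$

From $\frac d{dt}|y|\le(\kappa+C|\ell|)|y|+|F(0)|$ and (4.2) we get $\langle y_t\rangle\lesssim m_1e^{\kappa t}R$. Together with (2.1), this proves (b).

Applying (4.1) to the first variations gives
$$|\partial_xy_t|\lesssim e^{\kappa t},\qquad|\partial_\ell y_t|\lesssim m_1e^{\kappa t}R.$$
The source term in the equation for $\partial_x^2y_t$ is therefore $\mathcal O\big((1+\|D^2c_J\|_\infty)e^{2\kappa t}\big)$. By (2.2), the source term for $\partial_\ell^2y_t$ obeys the same bound multiplied by $m_1^2R^2$. Now (4.1) and (4.2) give
$$|\partial_x^2y_1|\lesssim m_2e^{2\kappa},\qquad|\partial_\ell^2y_1|\lesssim MR^2.$$

The bounds on the $x$-derivatives at $\ell=0$ prove (a). The bounds on the $\ell$-derivatives show that
$$u(\Phi_{J+\ell}x)=Q_Ju(x)+\beta\cdot\ell+\mathcal O([u]MR^2|\ell|^2),$$
where $\beta$ does not depend on $\ell$ and $|\beta|\le C[u]MR$. By (2.1),
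$$|\bar P_h^Ju-Q_Ju|(x)\le ChM[u]R^2.$$
On the other hand,
$$P_sQ_JP_{h-s}u-Q_Ju=(P_s-I)Q_JP_{h-s}u+Q_J(P_{h-s}-I)u.$$
This obeys the same bound, by (a), (b) and Lemma 5(a,b). Hence (c) holds. $\square$

**Proof of Theorem 1.** Put $\lambda=\nu(|z|>1)$ and $N=N_{nh}$. Let $\mathcal G$ be generated by the times and sizes of the large jumps. It is independent of $L$.

Let $\Omega_0$ be the event that each of the $n$ steps contains at most one large jump. Then
$$\mathbf P(\Omega_0^c)\le\tfrac12\lambda^2nh^2.\tag{4.3}$$

Fix a configuration of large jumps in $\Omega_0$. Given this configuration, $(X_{kh})$ and $(\bar X_{kh})$ are Markov chains. Their transition operators $(A_k,\bar A_k)$ in step $k$ are:

- $(P_h,\bar P_h)$ if the step has no large jump;
- $(P_sQ_JP_{h-s},\bar P_h^J)$ if a large jump $J$ occurs at time $s$ within the step.

We telescope:
$$\bar A_1\cdots\bar A_nf-A_1\cdots A_nf=\sum_{k=1}^n\bar A_1\cdots\bar A_{k-1}(\bar A_k-A_k)A_{k+1}\cdots A_nf.$$
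By the semigroup property, $A_{k+1}\cdots A_n$ is a product of at most $N+1$ operators $P_t$ with $t\le T$ and of the operators $Q_{J_i}$ for the jumps after step $k$. Lemmas 5(a) and 9(a) give
$$[A_{k+1}\cdots A_nf]\le C^{N+1}[f]\prod_{J_i\text{ after step }k}M(J_i).$$
Lemmas 5(c) and 9(b) give
$$\bar A_1\cdots\bar A_{k-1}\langle\cdot\rangle^2\le C^{N+1}\langle\cdot\rangle^2\prod_{J_i\text{ before step }k}M(J_i).$$

Estimate $\bar A_k-A_k$ by Proposition 8 or Lemma 9(c). Each large jump then contributes its weight exactly once to each summand. Therefore, on $\Omega_0$,
$$\big|\mathbf E[f(\bar X_{nh})-f(X_{nh})\mid\mathcal G]\big|\le C^{N+1}(nh^2+Nh)\,[f]\,R^2\prod_{i\le N}M(J_i).\tag{4.4}$$
For each fixed configuration, this holds for all $f\in\mathcal C^2$ simultaneously.

Let $I=\int_{|z|>1}M\,d\nu$. Summing over the Poisson distribution of $N$ gives
$$\mathbf E\Big[C^N\prod_{i\le N}M(J_i)\Big]=e^{nh(CI-\lambda)},\qquad\mathbf E\Big[NC^N\prod_{i\le N}M(J_i)\Big]=nh\,CI\,e^{nh(CI-\lambda)}.$$
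Integrate (4.4) over $\Omega_0$. On $\Omega_0^c$ use the bound $2\|f\|_\infty$ and (4.3). This proves the theorem. $\square$

**Proof of Theorem 2.** Since $nh+N\le(T+1)2^N$ and $M\ge1$, there is $K\ge1$ such that the right side of (4.4) is at most $C[f]\,\Xi$, where
$$\Xi=hR^2\prod_{i\le N_T}\big(KM(J_i)\big).$$

Let $f_\epsilon$ be the mollification of $f\in\mathcal C^\gamma$ by an even, smooth, compactly supported kernel at scale $\epsilon\le1$. Then
$$\|f-f_\epsilon\|_\infty\le C\|f\|_\gamma\epsilon^\gamma,\qquad[f_\epsilon]\le C\|f\|_\gamma\epsilon^{\gamma-2}.$$
Fix a configuration in $\Omega_0$. If $\Xi\le1$, apply (4.4) to $f_\epsilon$ with $\epsilon=\sqrt\Xi$. Otherwise use the bound $2\|f\|_\infty$. In both cases the conditional error is at most $C\|f\|_\gamma\min\{1,\Xi\}^{\gamma/2}$.

The event $\Omega_0^c$ contributes at most $Ch\|f\|_\infty$. This is absorbed in the right side of (1.2), since $\Xi\ge h$ and $h\le T$. So (1.2) holds.

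For (i), use $\mathbf E\,\Xi^{\gamma/2}\le C(hR^2)^{\gamma/2}$, which follows from the Poisson computation above.

For (ii), choose $\kappa(z)=(1+\|Dc\|)|z|$. By (1.1), $\Xi\le hR^2e^{C\Sigma}$ with $\Sigma=\sum_{i\le N_T}|J_i|$. A union bound gives
$$\mathbf P(\Sigma>r)\le\sum_{k\ge1}\mathbf P(N_T=k)\,k\,\mathbf P(|J_1|>r/k)\le Cr^{-\alpha}\,\mathbf EN_T^{1+\alpha}.$$
Split according to whether $e^{C\Sigma}\le h^{-1/2}$. For $h<1$, the expectation in (1.2) is then at most
$$R^\gamma h^{\gamma/4}+C(\log1/h)^{-\alpha}.\qquad\square$$

## 5. Lower bounds

The examples use one mechanism. The exact solution can jump across a region where $b\ne0$ without receiving any Brownian noise. The scheme receives a perturbation of size $\sqrt h$ during the crossing, and a later jump can amplify it.

**Proof of Theorem 3(a).** Let $Y=v\cdot Z$, and let $\mu$ be its Lévy measure. Let $Y^\circ$ be $Y$ with its jumps greater than $1$ removed. It is independent of those jumps. Choose $A>0$, and then $A'$, such that
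$$\mathbf P\Big(\sup_{t\le1}|Y_t^\circ|<A\Big)\ge\tfrac12,\qquad\mu([2A+2,A'])>0.$$
Take a smooth $\chi\ge0$ supported in $(A,A+1)$ with $\int\chi=\frac12$, and put $\chi_\pm(r)=\chi(r)\pm\chi(r-1)$. Then
$$|\chi_-|=\chi_+,\qquad\int\chi_+=1,\qquad\int\chi_-=0.$$
Define $a=0$ and
$$b(x)w=w_1e^{\Lambda x_1}\big(0,\chi_+(x_1),\chi_-(x_1)\big),\qquad c(x)z=(v\cdot z)\,(1,\Lambda x_2,\Lambda x_3),$$
$$f(x)=\cos x_3-\cos x_2.$$
Here $b\in C_b^\infty$, $c$ is affine, and $\|Dc\|=\Lambda$.

*The exact solution.* By Itô's product rule, the solution started at $0$ has $X^1=Y$ and
$$(X_t^2,X_t^3)=e^{\Lambda Y_t}\int_0^t\big(\chi_+(Y_s),\chi_-(Y_s)\big)\,dW_s^1 .$$
Given $Z$, these two coordinates are centred Gaussian. They have the same variance, because $\chi_+^2=\chi_-^2$. Hence $\mathbf Ef(X_1)=0$.

*The scheme.* It is given by the same formula with $Y$ and $W^1$ replaced by their polygonal interpolations. Given $Z$, the variables $\bar X_1^2$ and $\bar X_1^3$ are therefore centred Gaussian, with respective variances
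$$\sigma_\pm^2=he^{2\Lambda Y_1}\sum_{k=0}^{n-1}\Big(\int_0^1\chi_\pm(Y_{kh}+s\Delta_kY)\,ds\Big)^2.$$
Since $|\chi_-|=\chi_+$, we have $\sigma_-^2\le\sigma_+^2$ on every path. Thus
$$\mathcal E_h(f,0)=\mathbf E\big[e^{-\sigma_-^2/2}-e^{-\sigma_+^2/2}\big]$$
has a nonnegative integrand. Restricting it to any event gives a lower bound.

*The event.* Let $h\le\frac12$. Require that $\sup_{t\le1}|Y_t^\circ|<A$, and that $Y$ has exactly two jumps greater than $1$ in $(0,1]$:

- one at a time in $(0,\frac14]$, of size in $[2A+2,A']$;
- one at a time in $(\frac34,1]$, of some size $r>1$.

These jumps lie in different steps. Before the first jump $Y<A$, and from that jump on $Y>A+2$. So the polygonal path meets $[A,A+2]$ in exactly one step. In that step it crosses the whole interval, with an increment of at most $A'+2A$. Also $Y_1\ge r$. Consequently
$$\sigma_-^2=0,\qquad\sigma_+^2\ge\frac{he^{2\Lambda r}}{(A'+2A)^2}.$$

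The probability of this event, with the second jump in $dr$, is at least
$$\tfrac1{32}\,e^{-\mu((1,\infty))}\,\mu([2A+2,A'])\,\mu(dr).$$
Now (1.3) follows from $1-e^{-s}\ge\frac12\min\{1,s\}$. $\square$

**Proof of Theorem 3(b).** Take a smooth $\beta\ge0$ supported in $(0,1)$ with $\int\beta=1$. Set
$$a=0,\qquad b(x)=(0,\beta(x_1)),\qquad c(x)=(1,\Lambda\sin x_2),\qquad f(x)=1-\cos x_2\ge0.$$
The process $X^1=Z$ never visits $(0,1)$. Hence $X^2\equiv0$ and $\mathbf Ef(X_1)=0$.

Choose $A'$ with $\nu((1,A'])>0$. Consider the event that $Z$ has exactly two jumps in $(0,1]$: one of size $J\in(1,A']$ in $(0,\frac14]$, and one of size $r$ in $(\frac34,1]$. Require also that the Brownian increment $w$ in the step containing the first jump lies in $[\sqrt h,2\sqrt h]$. This event has probability $c_1\nu(dr)$, with $c_1>0$ independent of $h$.

In the step containing the first jump, the second coordinate of the scheme solves
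$$y'=\Lambda J\sin y+\beta(sJ)w,\qquad y_0=0.$$
For small $h$ we have $0\le y_s\le2e^{\Lambda A'}\sqrt h<\pi$. Thus $\sin y_s\ge0$, and $y_1\ge\sqrt h/A'$.

Afterwards $b$ vanishes along the path, and the second jump multiplies $\tan(y/2)$ by $e^{\Lambda r}$. Since $1-\cos y\ge\min\{1,\tan^2(y/2)\}$, on this event
$$f(\bar X_1)\ge\min\{1,\ he^{2\Lambda r}/(2A')^2\}.$$
Integrating in $r$ gives (1.3). $\square$

**Proof of Theorem 3(c).** Take $m=1$, $\nu=\delta_\pi$, and
$$a=0,\qquad b(x)=(0,0,x_2),\qquad c(x)=(-x_2,x_1,0).$$
The solution started at $(r,0,0)$ takes only the values $(\pm r,0,0)$. So $f_\gamma(X_1)=0$.

With probability $e^{-1}$ there is exactly one jump in $(0,1]$. Let $w$ be the Brownian increment in its step. Then
$$\bar X_1^3=rw\int_0^1\sin(\pi s)\,ds=\frac{2rw}{\pi}.$$
With $G$ standard normal, it follows that
$$\mathcal E_h(f_\gamma,(r,0,0))\ge e^{-1}\,\mathbf E\big|\sin(2r\sqrt h\,G/\pi)\big|^\gamma\ge c_\gamma\min\{1,hr^2\}^{\gamma/2}.\qquad\square$$

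**Proof of Corollary 4.** For any $m$, Theorem 1 and (1.1) give $1\Rightarrow2$, and $2\Rightarrow3$ is trivial.

Suppose that $\int_{v\cdot z>1}e^{2\Lambda v\cdot z}\nu(dz)=\infty$ for some unit vector $v$. Then Theorem 3(a) applies. By (1.3) and monotone convergence, $\mathcal E_h(f,0)/h\to\infty$. Thus statement 3 forces this integral to be finite for every $v$.

For $m=1$, taking $v=\pm1$ gives statement 1. For $m>1$ and $0<\Lambda'<\Lambda$, choose finitely many unit vectors $v_j$ with $\Lambda\max_jv_j\cdot z\ge\Lambda'|z|$ for all $z$. Summing over $j$ gives the stated moment.

Finally, a nonzero $\alpha$-stable Lévy measure satisfies $\nu(v\cdot z>r)=c_vr^{-\alpha}$ with $c_v>0$ for some unit vector $v$. Restricting (1.3) to $v\cdot z>(2\Lambda)^{-1}\log(1/h)$ gives, for small $h$,
$$\mathcal E_h(f,0)\ge c_0c_v(2\Lambda)^\alpha(\log1/h)^{-\alpha}.$$
This matches the upper bound in Theorem 2(ii). $\square$
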